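\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Fractal structure and the allowed values of the entropic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thermofractals, ideal gases whose $N'$ constituents are systems of the same kind, have been proposed as an origin of non extensive statistics. Their Gamma distribution of inverse temperature has so far been obtained by cutting the hierarchy or by assuming the Tsallis law, and their entropic index $q$ contains a free exponent. Here the infinite hierarchy is treated exactly, with independent random ratios between the temperatures of successive levels. For every non-lattice law of these ratios it is proved that, in almost every realization, the inverse temperature of the subsystems with a given small kinetic energy is Gamma distributed with shape $3N'/2+1-D$, where $D$ is the fractal dimension. This gives $1/(q-1)=3N'/2+2-D$ and removes the free exponent. All thermofractals of this class with an exact Tsallis law are then found. For each $N'$ they form a one-parameter family, their indices fill a sequence of disjoint bands, and all have $D>2/3$. One member of each family has the Boltzmann weight at every level, and for it $N'$ alone fixes $q$ and $D$. Finally, its Callan-Symanzik equation is derived, with bounds on the corrections to scaling for $N'\le40$.
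\end{abstract}

\section{Introduction}

Distributions with power-law tails occur in many systems for which Boltzmann statistics predicts an exponential. The statistics of Tsallis~\cite{Tsallis} describes them with one additional parameter, the entropic index $q$, and much effort has gone into relating this parameter to the structure of the system. One route is through fluctuations: a Gamma distributed inverse temperature turns the Boltzmann factor into the Tsallis factor~\cite{WW,BeckCohen}. It then remains to explain why the distribution is a Gamma one, and what fixes its shape.

Thermofractals were introduced by Deppman~\cite{Deppman2016} as another route. They are gases of $N'$ constituents, each of which is again such a gas. Deppman, Meg\'ias, Menezes and Frederico~\cite{DMMF} connected the two routes. They replaced the constituents at one level by structureless particles, read the Maxwell distribution as a function of temperature, and arrived at a Gamma law of shape $3N'/2$. They conjectured that thermofractals have the very temperature fluctuations that Tsallis statistics requires.

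Later work has approached $q$ from outside the hierarchy. In Ref.~\cite{DMM2020} it is fixed by comparison with the one-loop beta function of QCD. In Ref.~\cite{Multisource} the Gamma law of a thermofractal source is recovered from the Tsallis factor through the Euler integral, with $q$ as an input. Many levels are treated exactly in the theory of nested reservoirs~\cite{SV,VSM}, but that hierarchy does not branch, and with more than one level it yields generalizations of the Gamma and Tsallis laws instead of those laws themselves.

In the present work all levels are kept, the Tsallis law is not assumed, and distributions are obtained by counting the subsystems of one thermofractal. We prove that the Gamma law holds, with its shape increased by the anomalous dimension $1-D$. We then determine exactly which thermofractals follow the Tsallis law, and which values of $q$ they can have. This proves the conjecture of Ref.~\cite{DMMF}, with a corrected shape, for the thermofractals defined in section 3. The probabilistic input taken from the literature is the law of large numbers of Nerman~\cite{Nerman}.

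Section 2 recalls the relations to be improved. Section 3 defines the infinite hierarchy, and section 4 sums its diagrams. The temperature distribution is derived in section 5, and the Tsallis thermofractals are classified in section 6. Section 7 deals with the Callan-Symanzik equation, and section 8 contains the conclusions.

\section{Fractals and Tsallis statistics}

The energy of a thermofractal is $U=F+E$, where $F$ is the kinetic energy of its $N'\geq2$ constituents and $E$ is the sum of their internal energies. Throughout,
\begin{equation}
a=\frac{3N'}{2}\,,\qquad b=\frac1{N'}\,,\qquad z=\frac EF\,,\qquad \beta=\frac1{kT}\,.
\end{equation}
In the notation of Refs.~\cite{Deppman2016,DMMF}, $z=\varepsilon/kT$ and $a+1=3N/2$. Those works postulate the weight
\begin{equation}
F^{a}\,e^{-(1+z)\beta F}\,[\tilde P(z)]^{\nu}\,dF\,dz\,, \label{oldweight}
\end{equation}
where the exponent $\nu$ is left undetermined. The requirement that integration over $F$ reproduce $\tilde P(z)$ leads to
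\begin{equation}
\tilde P(z)\propto(1+z)^{-1/(q-1)}\,,\qquad \frac1{q-1}=\frac{a+1}{1-\nu}\,. \label{oldq}
\end{equation}
The temperature distribution and the fractal dimension are given there as
\begin{equation}
P(\beta)\propto(\beta F)^{a-1}e^{-\beta F}\,, \label{oldgamma}
\end{equation}
\begin{equation}
D=1+\frac{\log N'}{\log R}\,. \label{oldD}
\end{equation}
Here $R$ is the ratio of the mean energy of one constituent to that of its parent. The dimension is measured through the multiplicity at energy resolution $\Lambda$, which grows as $\Lambda^{-(1-D)}$.

Equations~(\ref{oldq}) and~(\ref{oldgamma}) do not match in general. The average of the normalized factor $\beta e^{-\beta E}$ over Eq.~(\ref{oldgamma}) has the exponent $a+1$, which is Eq.~(\ref{oldq}) only for $\nu=0$. The reason is that the passage from the law of $F$ at given $T$ to the law of $T$ at given $F$ needs the abundance of each temperature. Equation~(\ref{oldgamma}) is what Bayes' rule gives for the weight $dT/T$, as in the Bayesian readings of superstatistics~\cite{Lavenda,Sattin}. In a thermofractal this weight can be calculated, and cold subsystems turn out to be more abundant than $dT/T$ allows.

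\section{Fractal structure}

We write $G_c$ for a Gamma variable with density $x^{c-1}e^{-x}/\Gamma(c)$, and $\eqd$ for equality in distribution. Variables on the same side of such an equality are independent.

Subsystems are labelled by finite words $v$ in the letters $1,\dots,N'$. The length $|v|$ is the level, and the empty word is the main system, which has a fixed temperature $T$. The constituents of $v$ are $v1,\dots,vN'$, and $w\succeq v$ means that $w$ is $v$ or lies inside $v$. The temperature of the gas formed by the constituents of $v$ is $T_v$. A thermofractal is defined by four properties.
\begin{enumerate}
\item Energy is additive: $U_v=F_v+E_v$ and $E_v=\sum_i U_{vi}$.
\item The kinetic energy is Maxwellian: $F_v=kT_vf_v$ with $f_v\eqd G_a$.
\item The structure is self-similar: $T_{vi}=W_{vi}T_v$, where all the ratios have the law of one variable $W$, with $0<W\le1$ and $N'\av{W}<1$.
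\item The gases are ideal: all the variables $f_v$ and $W_v$ are independent.
\end{enumerate}
A constant $W=\lambda$ gives the scaling $T^{(n)}=\lambda^nT$ of Ref.~\cite{DMMF}. A random $W$ lets subsystems of one level have different temperatures, as is supposed in section 5 of that work. We call $W$ \emph{lattice} if $\log W\in\ell\mathbb Z$ almost surely for some $\ell>0$. Any $W$ with a density is non-lattice. Neither $\tilde P$ nor $\nu$ enters the definition.

For the infinite hierarchy we take the solution $U_v=\sum_{w\succeq v}F_w$ of property 1. Its mean for the main system is $akT/(1-N'R)$, where $R=\av W$ is the ratio that appears in Eq.~(\ref{oldD}). The normalized energies $\epsilon_v=E_v/kT_v$ and $u_v=U_v/kT_v$ satisfy
\begin{equation}
u_v=f_v+\epsilon_v\,,\qquad \epsilon_v=\sum_{i=1}^{N'}W_{vi}\,u_{vi}\,. \label{recursion}
\end{equation}
Their laws do not depend on $v$, and we drop the index for the main system. The variables $T_v$, $f_v$ and $\epsilon_v$ are independent, since they are built from disjoint sets of the variables in property 4.

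Equation~(\ref{recursion}) is an inhomogeneous smoothing transform~\cite{AM}. We need the following standard facts about it.

\begin{result}\label{r:fixed}
All positive moments of $u$ are finite. Its law is the only non-negative solution with finite mean of $u\eqd G_a+\sum_iW_iu_i$, where the $u_i$ are copies of $u$.
\end{result}

\begin{proof}
Close the hierarchy at level $n$, giving the subsystems of that level independent normalized energies $u_v'\geq 0$ with any common law of finite mean. This changes $u$ by $\sum_{|v|=n}(T_v/T)(u_v'-u_v)$, whose mean absolute value is at most $(N'R)^n\av{u+u'}\to0$. If $u'$ is a solution, the closed hierarchy has the law of $u'$ for every $n$. Hence $u'\eqd u$.

Now take $u'=0$ and call the result $u^{(n)}$, so that $u^{(n)}\uparrow u$. Expanding Eq.~(\ref{recursion}) for an integer power $r\ge1$ gives
\[
\av{(u^{(n+1)})^r}\le N'\av{W^r}\av{(u^{(n)})^r}+c_r\,,
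\]
where $c_r$ involves only moments of $f$ and lower moments of $u$. Since $N'\av{W^r}\le N'R<1$, induction on $r$ bounds every moment uniformly in $n$.
\end{proof}

The proof shows that the way in which the hierarchy is closed has no effect in the limit. Moreover, the bounds $W\le1$ and $N'R<1$ say precisely that the energy has finite moments. Indeed, if $\av{u^r}<\infty$ with $r\ge1$, Eq.~(\ref{recursion}) gives $\av{u^r}>N'\av{W^r}\av{u^r}$, and $N'\av{W^r}<1$ for all $r\geq1$ forces both bounds.

The function $\varphi(r)=N'\av{W^r}$ decreases strictly from $\varphi(0)=N'$ to $\varphi(1)<1$. We define $p\in(0,1)$ and $m>0$ by
\begin{equation}
\varphi(p)=1\,,\qquad m=-\varphi'(p)\,. \label{malthus}
\end{equation}
In the theory of branching processes $p$ is the Malthusian exponent.

\section{Summation of the diagrams}

A subsystem of level $n$ is joined to the main system by a chain of $n$ vertices. This is a linear diagram in the sense of Ref.~\cite{DMMF}. By independence each vertex contributes a factor $\varphi(r)$ to the Mellin transform in temperature. For bounded $g$ and $\mathrm{Re}\,r>p$ the sum of all such diagrams is therefore
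\begin{equation}
\av{\sum_v\left(\frac{T_v}{T}\right)^{r}g(f_v,\epsilon_v)}=\frac{\av{g(f,\epsilon)}}{1-\varphi(r)}\,. \label{diagrams}
\end{equation}
The pole at $r=p$ controls the number of cold subsystems.

To count subsystems in a single realization we use the following case of Nerman's theorem. Put $S_v=\log(T/T_v)$. Let $\chi_v(t)\ge0$ be random functions obtained by one fixed rule from the variables $f_w$ and $W_{wi}$ with $w\succeq v$. Suppose that they are right-continuous with left limits, that they vanish for $t<0$, and that $\av{\sup_t\chi(t)}<\infty$. If $W$ is non-lattice, then almost surely
\begin{equation}
\lim_{t\to\infty}e^{-pt}\sum_v\chi_v(t-S_v)=\frac Zm\int_{-\infty}^{\infty} e^{-ps}\av{\chi(s)}ds\,. \label{nerman}
\end{equation}
The random variable $Z$ does not depend on $\chi$. It has mean one and is almost surely positive, since $\sum_iW_i^p$ is bounded and the tree is infinite. This is Theorem 5.4 of Ref.~\cite{Nerman}, with the extension in its section 7 to functions that depend on all descendants; see also Ref.~\cite{HJ}. By a shift of $t$, it suffices that $\chi$ vanish below some fixed number.

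A selection by energy does not satisfy this last condition, because an arbitrarily cold subsystem can have a large energy. The next result covers that case.

\begin{result}\label{r:count}
Let $W$ be non-lattice, let $\xi$ stand for $f$ or for $u$, and let $g$ be bounded and measurable. Almost surely,
\begin{equation}
\lim_{\Lambda\to0}\left(\frac{\Lambda}{kT}\right)^{p}\sum_v g(f_v,\epsilon_v)\,\ind{kT_v\xi_v\ge\Lambda}=\frac{Z}{pm}\av{\xi^pg(f,\epsilon)}. \label{count}
\end{equation}
\end{result}

\begin{proof}
We may take $0\le g\le1$ and $t=\log(kT/\Lambda)\ge0$. The selection reads $\xi_ve^{t-S_v}\ge1$. Fix an integer $L$. The terms with $\xi_v\le L$ correspond to $\chi(s)=g\,\ind{e^{-s}\le\xi\le L}$, which vanishes for $s<-\log L$. By Eq.~(\ref{nerman}) they contribute $(Z/pm)\av{\xi^pg\,\ind{\xi\le L}}$ to the limit.

Consider a selected $v$ with $\xi_v>L$. Either $S_v\le t$, or the chain leading to $v$ has a step from $w$ to $wi$ with $S_w\le t<S_{wi}$. In the second case $\xi_vT_v/T_{wi}\ge\xi_ve^{t-S_v}\ge1$. The number of these $v$ is thus at most $\sum_wH_w\ind{S_w\le t}$, where
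\[
H_w=\ind{\xi_w>L}+\sum_{i}\sum_{v\succeq wi}\frac{T_v}{T_{wi}}\,\xi_v\ind{\xi_v>L}\,.
\]
Equation~(\ref{nerman}) with $\chi(s)=H\ind{s\ge0}$ bounds their contribution by $Z\av H/pm$. Finally,
\[
\av H=\av{\ind{\xi>L}}+\frac{N'\av{\xi\,\ind{\xi>L}}}{1-N'R}
\]
tends to zero as $L\to\infty$, and Eq.~(\ref{count}) follows.
\end{proof}

The fractal dimension is a first application. Resolve every subsystem with $U_v\ge\Lambda$ into its constituents. Since $U_{vi}<U_v$, the resolved subsystems form a tree, and each resolution adds $N'-1$ fragments. The multiplicity is therefore
\begin{equation}
\mathcal M(\Lambda)=1+(N'-1)\,\#\{v:U_v\ge\Lambda\}\sim\frac{(N'-1)Z\av{u^p}}{pm}\left(\frac{kT}{\Lambda}\right)^{p}
\end{equation}
almost surely. It follows that
\begin{equation}
D=1-p>1+\frac{\log N'}{\log R}\,. \label{dimension}
\end{equation}
The inequality is Jensen's, $N'R^p>N'\av{W^p}=1$. Thus Eq.~(\ref{oldD}), which is exact for constant $W$, is only a lower bound once the temperature fluctuates.

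\section{Temperature fluctuation in thermofractals}

In Eq.~(\ref{oldgamma}) the kinetic energy is a parameter. Accordingly, we fix $\eta>1$, as close to 1 as desired, and collect the subsystems of all levels in the window
\begin{equation}
\Lambda\le F_v<\eta\Lambda\,. \label{window}
\end{equation}
The distribution of a quantity in the window is its histogram over these subsystems, each counted once, in one realization.

\begin{result}\label{r:gamma}
Let $W$ be non-lattice. Almost surely, as $\Lambda\to0$, the joint distribution of $F_v/\Lambda$, $\beta_vF_v$ and $\beta_vE_v$ in the window converges to that of three independent variables. The third has the law of $\epsilon$. The second has the law of $G_\kappa$, that is,
\begin{equation}
P(\beta\,|\,F)=\frac{F(\beta F)^{\kappa-1}e^{-\beta F}}{\Gamma(\kappa)}\,,\qquad \kappa=a+p=\frac{3N'}2+1-D\,. \label{gamma}
\end{equation}
If $W$ is lattice and $\eta$ is close enough to 1, the distribution of $\beta_vF_v$ does not converge to any Gamma law.
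\end{result}

\begin{proof}
Note that $\beta_vF_v=f_v$ and $\beta_vE_v=\epsilon_v$. Apply Result~\ref{r:count} with $\xi=f$ and $g=\ind{f\le x_1,\ \epsilon\le x_2}$ at the thresholds $x\Lambda$ and $\eta\Lambda$, where $1\le x\le\eta$, and subtract. Then divide by the same difference for $g=1$ and $x=1$. The factor $Z>0$ cancels. The fraction of the window with $F_v\ge x\Lambda$, $f_v\le x_1$ and $\epsilon_v\le x_2$ thus tends to
\[
\frac{x^{-p}-\eta^{-p}}{1-\eta^{-p}}\;\frac{\av{f^p\ind{f\le x_1}}}{\av{f^p}}\;\av{\ind{\epsilon\le x_2}}.
\]
This holds almost surely for all rational $x,x_1,x_2$ at once, which gives convergence in distribution. The middle factor is the distribution function of $G_{a+p}$.

If $\log W\in\ell\mathbb Z$, the values of $\log f_v$ in the window lie in $\log(\Lambda/kT)+[0,\log\eta)+\ell\mathbb Z$. For $\log\eta<\ell$ and every $\Lambda$, they miss an interval of length $\ell-\log\eta$ inside $[0,2\ell]$. Under a Gamma law such intervals have probability bounded away from zero. Convergence to a continuous law is uniform over intervals, so it cannot occur.
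\end{proof}

A fixed scale factor $\lambda$ is thus not sufficient for the Gamma law. Any non-lattice ratio is sufficient, and it affects the law only through $D$.

The ratio $z=E_v/F_v$ has the limiting law of $\epsilon/G_\kappa$, whose density is
\begin{equation}
P(z)=\frac{\av{\epsilon^\kappa e^{-\epsilon/z}}}{\Gamma(\kappa)}\,z^{-\kappa-1}\sim\frac{\av{\epsilon^\kappa}}{\Gamma(\kappa)}\,z^{-\kappa-1}\qquad(z\to\infty)\,. \label{Pz}
\end{equation}
The constant is finite by Result~\ref{r:fixed}. Every non-lattice thermofractal therefore has the tail of a Tsallis distribution, with
\begin{equation}
\frac1{q-1}=a+1+p=\frac{3N'}2+2-D\,. \label{q}
\end{equation}
Comparison with Eq.~(\ref{oldq}) determines the exponent that was left free:
\begin{equation}
\nu=(q-1)(1-D)\,. \label{nu}
\end{equation}

\section{Thermofractals with an exact Tsallis law}

We call a non-lattice thermofractal a \emph{Tsallis thermofractal} if, for some $1<q<2$ and $\theta>0$,
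\begin{equation}
P(z)\propto\left(1+\frac z\theta\right)^{-1/(q-1)}\qquad\text{for all }z>0\,. \label{tsallis}
\end{equation}
This says that the internal energy at given $F$ has the density $[1+(q-1)E/k\tau]^{-1/(q-1)}$, up to normalization, with $k\tau=(q-1)\theta F$.

Let $B$ have density $ax^{a-1}$ on $(0,1)$, and put $V=\theta+(1-\theta)B$. Let $W_*$ have the Beta density proportional to $x^{b-1}(1-x)^{a-b}$ on $(0,1)$.

\begin{result}\label{r:class}
For each $N'\ge2$, a Tsallis thermofractal with scale $\theta$ exists if and only if $\theta\le1$. The law of its temperature ratio is then unique, and is determined by
\begin{equation}
WV\eqd\theta\,W_*\,. \label{factor}
\end{equation}
For this thermofractal $\epsilon\eqd\theta G_1$.
\end{result}

\begin{proof}
\emph{Reduction to Eq.~(\ref{factor}).} Suppose that Eq.~(\ref{tsallis}) holds. Its exponent is $\kappa+1$ by Eq.~(\ref{Pz}), so it is the density of $\theta G_1/G_\kappa$. Gamma factors can be cancelled (see the Appendix), hence $\epsilon\eqd\theta G_1$. Now $\epsilon$ is a sum of $N'$ independent copies of $Wu$. Taking the $N'$-th root of its Laplace transform gives
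\begin{equation}
W\,(G_a+\theta G_1)\eqd\theta G_b\,. \label{root}
\end{equation}
By Eq.~(\ref{betagamma}), this is equivalent to Eq.~(\ref{factor}) after cancellation of $G_{a+1}$. Since $\av{W_*^{iy}}\neq0$ for real $y$, Eq.~(\ref{factor}) determines $\av{W^{iy}}$ and thus the law of $W$.

Conversely, let a non-lattice $W\in(0,1]$ satisfy Eq.~(\ref{factor}), and so Eq.~(\ref{root}). Taking means gives $N'R=\theta/(a+\theta)<1$, so $W$ defines a thermofractal. By Eq.~(\ref{root}), $G_a+\theta G_1$ solves the equation of Result~\ref{r:fixed}, and it therefore has the law of $u$. Then $\epsilon\eqd\theta G_1$, and Eq.~(\ref{tsallis}) follows. It remains to decide when Eq.~(\ref{factor}) has such a solution.

\emph{Existence for $\theta\le1$.} For $\theta=1$ take $W=W_*$. For $\theta<1$, multiply the densities of $-\log V$ and $-\log W_*$ on $s\geq0$ by $e^{bs}$. The results are
\[
h_V(s)=\frac{a\,e^{-(1-b)s}\,(e^{-s}-\theta)_+^{a-1}}{(1-\theta)^a}\,,\qquad h_*(s)=\text{const}\cdot(1-e^{-s})^{a-b}\,.
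\]
We need $h\ge0$ with $h*h_V=h_*$, and we turn this Volterra equation into a renewal equation. As $a>1>b$, both functions are absolutely continuous, $h_V$ decreases to zero, and $h_*$ increases from zero. Thus $j=-h_V'/h_V(0)$ is a probability density, and
\begin{equation}
h=\frac1{h_V(0)}\sum_{n\ge0}h_*'*j^{*n}\ \ge0\,. \label{series}
\end{equation}
For $r>0$ the Laplace transforms satisfy $r\hat h_V=h_V(0)(1-\hat\jmath)$ with $\hat\jmath<1$. Summing the series gives
\[
\hat h=\frac{r\hat h_*}{h_V(0)(1-\hat\jmath)}=\frac{\hat h_*}{\hat h_V}\,.
\]
So $h*h_V=h_*$, and $\hat h(b)=1$ because $\hat h_*(b)=\hat h_V(b)=1$. Hence $e^{-bs}h(s)$ is a probability density. Taking it as the density of $\log(\theta/W)$ gives a non-lattice solution with $W\le\theta$.

\emph{Non-existence for $\theta>1$.} Put $\delta=1-1/\theta\in(0,1)$. For $\mathrm{Re}\,r\ge0$, Eq.~(\ref{factor}) reads
\[
\av{W^r}K(r)=\av{W_*^r}\,,\qquad K(r)=a\int_0^1x^{a-1}(1-\delta x)^r\,dx\,.
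\]
Integration by parts, with $a>1$, gives
\[
K(r)=\frac{a}{\delta(r+1)}\left[-\theta^{-r-1}+(a-1)\int_0^1x^{a-2}(1-\delta x)^{r+1}dx\right].
\]
For $r=iy$ the last integral tends to zero as $|y|\to\infty$, by the Riemann--Lebesgue lemma. So $|K(iy)|\sim a/(\delta\theta|y|)$. By Eq.~(\ref{mellin}) the function
\[
J(r)=(1+r)^{a-b}\av{W^r}
\]
is then bounded on the imaginary axis. It is analytic for $\mathrm{Re}\,r>0$ and continuous up to that axis. It grows at most polynomially, since $|\av{W^r}|\le1$. By the Phragm\'en--Lindel\"of theorem it is bounded in the whole half-plane.

On the positive real axis, however, $1-\delta x\le e^{-\delta x}$ gives $K(r)\le\Gamma(a+1)(\delta r)^{-a}$. With Eq.~(\ref{mellin}) this yields $J(r)\ge\text{const}\cdot r^{a-1}\to\infty$, a contradiction.
\end{proof}

Beta weights are known to produce Gamma fixed points in cascades without a source term~\cite{Guivarch,JGL}, and further explicit examples of that kind are given in Ref.~\cite{Peyriere}. The case $\theta=1$ rests on the same identity.

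That case is also singled out physically. At given $T_v$, the pair $(F_v,E_v)$ of a Tsallis thermofractal has a density proportional to $F^{a-1}e^{-\beta_v(F+E/\theta)}$. This is $e^{-\beta_vU}$ times a temperature-independent density of states only for $\theta=1$. We call the thermofractal with $W=W_*$ the \emph{equilibrium thermofractal}. By Eq.~(\ref{mellin}), its exponent $p_*$ is the positive root of
\begin{equation}
N'\,\frac{\Gamma(b+p_*)\,\Gamma(a+1)}{\Gamma(b)\,\Gamma(a+1+p_*)}=1\,. \label{pstar}
\end{equation}
Its limiting density of $(f,z)$ is proportional to $f^{a}e^{-(1+z)f}f^{p_*}$. On integration over $f$, the factor $f^{p_*}$ becomes a multiple of $(1+z)^{-p_*}$, which is the factor $[\tilde P(z)]^\nu$ of Eq.~(\ref{oldweight}). The postulated factor thus expresses the greater abundance of cold subsystems.

\begin{result}\label{r:bands}
A Tsallis thermofractal with $N'$ constituents and index $q$ exists if and only if
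\begin{equation}
\frac{3N'}2+1<\frac1{q-1}\le\frac{3N'}2+1+p_*(N')\,. \label{bands}
\end{equation}
Equality holds only for the equilibrium thermofractal. Moreover $p_*<1/3$ for all $N'\geq2$. Hence every Tsallis thermofractal has $D>2/3$, and its index $q$ determines $N'$, $D$, $\theta$ and the law of $W$.
\end{result}

\begin{proof}
By Eq.~(\ref{root}), the thermofractal with scale $\theta$ has
\begin{equation}
\varphi(r)=\frac{N'\av{G_b^r}}{\av{(G_a/\theta+G_1)^r}}\,.
\end{equation}
For each $r>0$ this is continuous and strictly increasing in $\theta$, and it tends to zero as $\theta\to0$. It is also strictly decreasing in $r$. The root $p$ of $\varphi=1$ therefore increases continuously and strictly with $\theta$, and maps $(0,1]$ onto $(0,p_*]$. Equation~(\ref{q}) gives Eq.~(\ref{bands}). The bound $p_*<1/3$ is proved in the Appendix. The left ends of the intervals~(\ref{bands}) are $3/2$ apart, so the intervals are disjoint. Thus $q$ determines $N'$, then $p$, and then $\theta$.
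\end{proof}

Table~\ref{table} lists the first bands. Its last column shows that the difference between Eqs.~(\ref{oldD}) and~(\ref{dimension}) is appreciable.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$N'$ & allowed $q$ & $1-D=p_*$ & $1-D$ from Eq.~(\ref{oldD})\\
\hline
2 & $[1.235,\,1.250)$ & 0.25 & 0.33\\
3 & $[1.173,\,1.182)$ & 0.29 & 0.39\\
4 & $[1.137,\,1.143)$ & 0.30 & 0.42\\
5 & $[1.114,\,1.118)$ & 0.31 & 0.43\\
\hline
\end{tabular}
\caption{Rounded values from Eqs.~(\ref{pstar}) and~(\ref{bands}). The last two columns refer to the equilibrium thermofractal, which has the smallest $q$ of its band and $R=b/(a+1)$.}
\label{table}
\end{table}

\section{Callan-Symanzik equation for thermofractals}

In Ref.~\cite{DMMF} the Callan-Symanzik equation follows from the assumed relation between level and temperature. Here it can be obtained from the sum of the diagrams, together with an estimate of how fast the scaling regime is reached.

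Consider the equilibrium thermofractal and take $M=kT_v<kT$ as the scale. Define the vertex function $\mathcal G(F,E;M)$ as the mean number of subsystems per unit of $\log F$, $\log E$ and $\log M$. Let $n(t)$ be the mean number of subsystems with $S_v\le t$. The independence of $T_v$, $f_v$ and $\epsilon_v$ gives
\begin{equation}
\mathcal G=\frac{n'(t)}{\Gamma(a)}\left(\frac FM\right)^{a}\frac EM\,e^{-(F+E)/M}\,,\qquad t=\log\frac{kT}M\,. \label{vertex}
\end{equation}
As in other branching systems~\cite{JN,IKM}, the corrections to scaling depend on the complex roots of $\varphi(r)=1$.

\begin{result}\label{r:cs}
For the equilibrium thermofractal with $2\le N'\le40$,
\begin{equation}
\left[M\frac{\partial}{\partial M}+F\frac{\partial}{\partial F}+E\frac{\partial}{\partial E}+d(M)\right]\mathcal G=0\,, \label{cs}
\end{equation}
where $d(M)=1-D+O\big((M/kT)^{1-D}\big)$ as $M\to0$. Let $\Phi$ be the distribution function of $G_\kappa$. For fixed $x$ and $\eta$, the fraction of the window~(\ref{window}) with $\beta_vF_v\le x$ differs from $\Phi(x)$ by $O\big((\Lambda/kT)^{(1-D)/2}\big)$ in probability.
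\end{result}

\begin{proof}
By Eq.~(\ref{diagrams}), the measure $dn$ on $t>0$ has the Laplace transform $\varphi/(1-\varphi)$. The Appendix shows that $p$ is the only root of $\varphi=1$ with $\mathrm{Re}\,r\ge0$. By Eq.~(\ref{mellin}), $\varphi=O(|r|^{-3})$ at infinity in $\mathrm{Re}\,r\ge-b/2$, so that region contains finitely many roots. Hence $p$ is still the only root with $\mathrm{Re}\,r\ge-\sigma$, for some small $\sigma>0$. The inversion integrals for $n'$ and $n''$ converge absolutely. Moving them to $\mathrm{Re}\,r=-\sigma$ gives
\begin{equation}
n'(t)=\frac{e^{pt}}m+O(e^{-\sigma t})\,,\qquad n''(t)=\frac{p\,e^{pt}}m+O(e^{-\sigma t})\,. \label{renewal}
\end{equation}
Equation~(\ref{vertex}) satisfies Eq.~(\ref{cs}) with $d=n''/n'$, and the first claim follows.

For the second claim put $g(f)=\ind{f\le x}-\Phi(x)$, so that $\av{f^pg(f)}=0$, and define
\[
\chi_v(t)=g(f_v)\ind{1\le f_ve^t<\eta}\,,\qquad Q(t)=\sum_v\chi_v(t-S_v)\,.
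\]
The mean of $Q(t)$ is
\[
\mu(t)=\av{g(f)\,[\,n(t+\log f)-n(t+\log(f/\eta))\,]}.
\]
Equation~(\ref{renewal}) gives $n(t)=e^{pt}/pm+O(1)$ on the whole real line. The leading term drops out of $\mu$, which is therefore bounded. Markov's inequality gives also $\av{|\chi(t)|}\le ae^t$ and $|\mu(t)|\le ae^t/(1-N'R)$. Hence the telescoping series
\[
Q(t)-\mu(t)=\sum_v\Delta_v\,,\qquad \Delta_v=\chi_v(t-S_v)+\sum_i\mu(t-S_{vi})-\mu(t-S_v)\,,
\]
converges absolutely. Self-similarity gives $\mu(t)=\av{\chi(t)+\sum_i\mu(t-S_i)}$, so the $\Delta_v$, listed level by level, are martingale differences. By the bounds above, their conditional variances are at most $C\min(1,e^{t-S_v})$. It follows that
\[
\mathrm{Var}\,Q(t)\le C\int_0^\infty e^{-s}\,n(t+s)\,ds=O(e^{pt})\,.
\]
Take $t=\log(kT/\Lambda)$. The difference to be estimated is $Q(t)$ divided by the number of subsystems in the window. By Result~\ref{r:count}, that number is asymptotic to a positive multiple of $Ze^{pt}$.
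\end{proof}

The error is of the order of the inverse square root of the number of subsystems observed, as it would be for an independent sample.

\section{Discussion and conclusions}

The temperature fluctuations of a thermofractal have been derived with all of its levels present. For every non-lattice temperature ratio they follow a Gamma law in almost every realization. Its shape, Eq.~(\ref{gamma}), exceeds the one in Ref.~\cite{DMMF} by $1-D$. With this correction the temperature distribution and the energy distribution give the same entropic index, and $\nu$ is fixed by Eq.~(\ref{nu}).

The exact Tsallis law is much more restrictive than its tail. It leaves one parameter for each $N'$, confines $q$ to the bands~(\ref{bands}), and forces the multiplicity to grow more slowly than the cube root of the energy. When the Boltzmann weight is required as well, only the integer $N'$ remains.

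For $pp$ collisions, Ref.~\cite{DMM2020} quotes $q=1.14\pm0.01$ and a multiplicity exponent $0.302$. That interval for $q$ meets only the band of $N'=4$, whose equilibrium member has $q\simeq1.137$ and $1-D\simeq0.30$. The agreement may be accidental. We have not derived hadron spectra from $P(z)$, and fitted values of $q$ depend on the convention used for the exponent.

The results concern hierarchies with independent constituents and finite energy moments, sampled at given kinetic energy. Correlated constituents are not covered, and might allow other values of $q$. The kinematics is less important: Results~\ref{r:fixed}--\ref{r:class} use only $a>1$, so they apply also to ultrarelativistic kinetic energies, for which $a=3N'$.

\appendix
\section{Appendix: Useful formulae}

For independent $G_c$ and $G_{c'}$, the ratio $G_c/(G_c+G_{c'})$ is Beta distributed and independent of the sum, which has the law of $G_{c+c'}$. Hence
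\begin{equation}
G_a+\theta G_1\eqd V\,G_{a+1}\,,\qquad G_b\eqd W_*\,G_{a+1}\,. \label{betagamma}
\end{equation}
The characteristic function of $\log G_c$ is $\Gamma(c+iy)/\Gamma(c)$, which has no zeros. An independent factor $G_c$ or $1/G_c$ can therefore be cancelled from an equality in distribution between positive variables.

For $\mathrm{Re}\,r\geq-b/2$, the Beta integral and Stirling's formula give
\begin{equation}
\av{W_*^r}=\frac{\Gamma(b+r)\,\Gamma(a+1)}{\Gamma(b)\,\Gamma(a+1+r)}\sim\frac{\Gamma(a+1)}{\Gamma(b)}\,r^{-(a+1-b)}\qquad(|r|\to\infty)\,. \label{mellin}
\end{equation}
Since $N'b=1$, the equilibrium thermofractal has
\begin{equation}
\varphi(r)=\frac1{b+r}\,\frac{\Gamma(1+b+r)}{\Gamma(1+b)}\,\frac{\Gamma(1+a)}{\Gamma(1+a+r)}=\frac1{b+r}\prod_{l\ge1}\frac{1+r/(a+l)}{1+r/(b+l)}\,. \label{product}
\end{equation}

\paragraph{The bound $p_*<1/3$.} The digamma function $\psi$ is increasing and satisfies $\psi(1+a)>\log a$. Thus $\Gamma(a+4/3)/\Gamma(a+1)>a^{1/3}$, and
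\[
\varphi(1/3)<\frac{\Gamma(4/3+b)/\Gamma(1+b)}{(b+1/3)\,a^{1/3}}\,.
\]
The inequality of arithmetic and geometric means, applied to $b,\frac16,\frac16$, gives $(b+1/3)^3a\ge3ab/4=9/8$. So the denominator exceeds $1.04$. The numerator increases with $b$, and for $N'\ge3$ it is at most $\Gamma(5/3)/\Gamma(4/3)<1.02$. For $N'=2$ it is $\Gamma(11/6)/\Gamma(3/2)<1.07$, while the denominator is $\frac56\,3^{1/3}>1.2$. In all cases $\varphi(1/3)<1$, hence $p_*<1/3$.

\paragraph{Absence of further roots.} Suppose that $\varphi(r)=1$ with $r=x+iy$, $x\ge0$ and $y\neq0$. By conjugation we may take $y>0$. Each factor of the infinite product in Eq.~(\ref{product}) has modulus at most one, so $|b+r|\le1$ and $y<1$. The phase of $1/\varphi(r)$ is
\[
\arctan\frac y{b+x}+\sum_{l\ge1}\left[\arctan\frac y{b+l+x}-\arctan\frac y{a+l+x}\right].
\]
It is positive and smaller than
\[
\frac\pi2+\sum_{l\ge1}\left[\frac1l-\frac1{a+l}\right].
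\]
For $N'\le40$ we have $a\le60$, and the last sum is at most $1+\frac12+\dots+\frac1{60}<4.7<3\pi/2$. The phase thus lies strictly between $0$ and $2\pi$, which contradicts $\varphi(r)=1$. On the real half-line $\varphi$ is strictly decreasing, so $p_*$ is the only root with $\mathrm{Re}\,r\ge0$.

\end{document}
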